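\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A level set proof of a nonlocal Liouville theorem]{A level set proof of the Liouville theorem for a nonlocal obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Liouville theorem of Brasseur, Coville, Hamel and Valdinoci for the equation
$$\int_{\R^N\setminus K}J(x-y)\big(u(y)-u(x)\big)\,\D y+f(u(x))=0$$
outside a compact convex set $K$. We touch each sublevel set of $u$ with a half-space and integrate over the levels. The symmetry of $J$ then cancels the nonlocal term, and neither sliding nor a comparison principle is needed. The same computation gives their results on measurable solutions, on solutions with no prescribed limit, and on nearly convex obstacles, all under fewer hypotheses.
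\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a population invades a region containing an obstacle, it may either fill the whole region or remain depleted near the obstacle forever. A Liouville theorem rules out the second scenario: it says that a stationary state which is saturated far away is saturated everywhere.

For dispersal by jumps and convex obstacles, such a theorem was proved by Brasseur, Coville, Hamel and Valdinoci~\cite{BCHV}. The purpose of this paper is to derive it from one elementary identity. The statements are in Section~\ref{S:main}, and no result from the literature on this equation is used in the proofs.

\subsection{The problem and earlier work}

Let $N\ge2$, let $K\subset\R^N$ be compact, and set $\Omega:=\R^N\setminus K$ and
$$Lu(x):=\int_\Omega J(x-y)\big(u(y)-u(x)\big)\,\D y.$$
We study functions $u$ with values in $[0,1]$ such that
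\begin{equation}\label{P}
\left\{\begin{array}{rl}
Lu+f(u)\le0&\text{in }\overline\Omega,\\[3pt]
u(x)\to1&\text{as }|x|\to+\infty.
\end{array}\right.
\end{equation}

The local model, with the Laplacian and Neumann conditions, is due to Berestycki, Hamel and Matano~\cite{BHM}. They proved the Liouville property for starshaped and for directionally convex obstacles, and Bouhours~\cite{Bo} showed that it survives small perturbations of the obstacle. For~\eqref{P}, the property holds when $K$ is convex~\cite{BCHV} and can fail when $K$ is only simply connected~\cite{BC1}. It has been extended to kernels depending on other distances~\cite{BC2} and to the regional fractional Laplacian~\cite{Co}. The associated evolution problem is studied in~\cite{BC2,QLS}.

The proof in~\cite{BCHV}, which is also followed in~\cite{Co}, slides a planar sub-solution under $u$. It requires a weak and a strong maximum principle in half-spaces, a positive lower bound for $u$, an initial position for the sub-solution, and a discussion of two cases at the critical position.

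We do not compare $u$ with a sub-solution. If $m:=\min u<1$, we evaluate~\eqref{P} at one extreme point of each set $\{u\le a\}$ and integrate in $a$. This gives $\int_m^1f\le0$. The sub-solution assumed in~\cite{BCHV} serves only to show, by the same computation, that $\int_m^1f>0$.

Several ingredients are borrowed. The half-space through a minimum point of $u$ comes from~\cite{BCHV}, and the condition $\int_m^1f>0$ is that of~\cite{BHM}. Our identity (Lemma~\ref{L:id}) is a form of the classical cancellation $\int(J_1*\phi-\phi)\phi'=0$ for one-dimensional profiles, which determines the sign of the speed of a front, see~\cite{BFRW}. Monotone profiles are described through their inverses in~\cite{AB}, and related area conditions for convolution equations appear in~\cite{KRU}. What seems to be new is the application of this cancellation to the support function of the sublevel sets of a non-monotone super-solution in an exterior domain.

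\subsection{Assumptions and notation}

We always assume that
\begin{equation}\label{H}
\left\{\begin{array}{l}
J\in L^1(\R^N)\text{ is non-negative and radially symmetric, with }\int J=1,\\[3pt]
f\in C([0,1])\text{ and }f(0)\ge0,
\end{array}\right.
\end{equation}
and we write
$$J_1(s):=\int_{\R^{N-1}}J(s,z')\,\D z',\qquad g(s):=s-f(s).$$
The main hypothesis of~\cite{BCHV} is the existence of a continuous, strictly increasing function $\phi$ such that
\begin{equation}\label{Phi}
J_1*\phi-\phi+f(\phi)\ge0\ \text{ in }\R,\qquad\phi(-\infty)=0,\quad\phi(+\infty)=1.
\end{equation}
We shall see that it implies the area condition
\begin{equation}\label{A}
\int_m^1f>0\quad\text{for every }m\in(0,1).
\end{equation}
Two of the complementary results concern bistable nonlinearities, by which we mean that, for some $\theta\in(0,1)$,
\begin{equation}\label{B}
\left\{\begin{array}{l}
f(0)=f(1)=0,\quad f<0\text{ in }(0,\theta),\quad f>0\text{ in }(\theta,1),\\[3pt]
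\int_0^1f>0,\quad g\text{ is strictly increasing}.
\end{array}\right.
\end{equation}
Clearly~\eqref{B} implies~\eqref{A}. We denote by $B_R(x)$ the open ball of radius $R$ and center $x$, with $B_R:=B_R(0)$, and by $\one_E$ the indicator function of $E$. Results of~\cite{BCHV} are numbered as in the arXiv version of December 2017.

\section{Main results}\label{S:main}

\subsection{Convex obstacles}

The main theorem is the following.

\begin{theorem}\label{T1}
Let $K$ be compact and convex. Assume~\eqref{H}, and either~\eqref{Phi} or~\eqref{A}. If $u\in C(\overline\Omega,[0,1])$ satisfies~\eqref{P}, then $u=1$ in $\overline\Omega$.
\end{theorem}

This contains \cite[Theorem~2.2]{BCHV}, which assumes~\eqref{Phi} and, in addition, that $f\in C^1$, that $f'(1)<0$ and that $J>0$ a.e.\ in an annulus.

Continuity of $u$ can be exchanged for monotonicity of $g$.

\begin{theorem}\label{T2}
Let $K$, $J$ and $f$ be as in Theorem~\ref{T1}, and assume that $g$ is non-decreasing. If $u:\Omega\to[0,1]$ is measurable and satisfies~\eqref{P} almost everywhere, then $u=1$ a.e.\ in $\Omega$.
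\end{theorem}

This contains \cite[Theorem~2.3]{BCHV}, which treats solutions under the condition $f'<1/2$. For solutions of a bistable equation, the limit at infinity need not be prescribed.

\begin{theorem}\label{T3}
Let $K$ be compact and convex, and assume~\eqref{H} and~\eqref{B}. If $u:\Omega\to[0,1]$ is measurable, $Lu+f(u)=0$ a.e.\ in $\Omega$ and $\operatorname{ess\,sup}_\Omega u=1$, then $u=1$ a.e.\ in $\Omega$.
\end{theorem}

This contains both parts of \cite[Theorem~2.4]{BCHV}. There, $J$ is also compactly supported and belongs to $L^2\cap W^{1,1}$, and either $u$ is uniformly continuous or $f'<1/2$.

\begin{remark}
Condition~\eqref{A} is strictly weaker than~\eqref{Phi}. Indeed,~\eqref{Phi} forces $f(s)\ge s-1$, whereas~\eqref{A} allows $f(1)=0$ and $f(s_0)<s_0-1$ for some $s_0\in(0,1)$. For such an $f$, the function equal to $s_0$ in a ball and to $1$ elsewhere satisfies~\eqref{P}. Thus, under~\eqref{A}, the assumption on $g$ in Theorem~\ref{T2} cannot simply be dropped.
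\end{remark}

\subsection{Nearly convex obstacles}

\begin{theorem}\label{T4}
Assume~\eqref{H} and~\eqref{B}, and let $\delta>0$ be so small that
\begin{equation}\label{omega}
\omega(\delta):=\sup_{s\in\R}\int_s^{s+\delta}J_1\ <\ \int_0^1f.
\end{equation}
Let $K$ be a compact set such that $C\subset K\subset C+\overline{B_\delta}$ for some compact convex set $C$. If $u:\Omega\to[0,1]$ is measurable and satisfies~\eqref{P} almost everywhere, then $u=1$ a.e.\ in $\Omega$.
\end{theorem}

Note that $\omega(\delta)\to0$ as $\delta\to0$, since $J_1\in L^1(\R)$. The H\"older deformations $K_\varepsilon\supset C$ of \cite[Theorem~2.6]{BCHV} satisfy $\partial K_\varepsilon\subset C+\overline{B_\delta}$ for small $\varepsilon$. Hence $K_\varepsilon\subset C+\overline{B_\delta}$, by convexity of the latter set, and that theorem is recovered too.

\medskip
\noindent\textbf{Plan of the paper.} The whole proof of Theorem~\ref{T1} is contained in Sections~\ref{S:id} and~\ref{S:T1}. Theorems~\ref{T2} and~\ref{T3} are proved in Sections~\ref{S:T2} and~\ref{S:T3}, and Theorem~\ref{T4} in Section~\ref{S:T4}.

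\section{An auxiliary identity}\label{S:id}

Let $P(s):=\int_{-\infty}^sJ_1$. This function is continuous and non-negative. By the symmetry of $J$,
\begin{equation}\label{mass}
P(s)+P(-s)=1\qquad\text{and}\qquad\int_{\{y\cdot e>s\}}J(x-y)\,\D y=P(x\cdot e-s)
\end{equation}
for all $s\in\R$, $x\in\R^N$ and all unit vectors $e$. In particular, $P(0)=1/2$.

\begin{lemma}\label{L:id}
For every monotone function $t:(m,\beta)\to\R$,
$$\int_m^\beta\!\!\int_m^\beta P\big(t(a)-t(b)\big)\,\D b\,\D a=\int_m^\beta(a-m)\,\D a.$$
\end{lemma}

\begin{proof}
Exchange $a$ and $b$ in the double integral and add the two expressions. Since $P(s)+P(-s)=1$, the double integral equals $(\beta-m)^2/2$.
\end{proof}

\begin{lemma}\label{L:area}
Condition~\eqref{Phi} implies~\eqref{A}.
\end{lemma}

\begin{proof}
Let $t:=\phi^{-1}$, so that $\phi=\int_0^1\one_{(t(b),+\infty)}\,\D b$. At the point $t(a)$, the inequality in~\eqref{Phi} reads $a-f(a)\le\int_0^1P(t(a)-t(b))\,\D b$. Given $m\in(0,1)$, we rewrite this as
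$$a-m-f(a)\le\int_m^1P\big(t(a)-t(b)\big)\,\D b-\int_0^mP\big(t(b)-t(a)\big)\,\D b.$$
Integrating over $a\in(m,1)$ and using Lemma~\ref{L:id}, we get
$$\int_m^1f\ge\int_m^1\!\!\int_0^mP\big(t(b)-t(a)\big)\,\D b\,\D a.$$
The right-hand side is positive, because the integrand is non-negative and tends to $1/2$ as $(a,b)\to(m,m)$.
\end{proof}

\section{The case of convex obstacles}

\subsection{Continuous super-solutions: proof of Theorem~\ref{T1}}\label{S:T1}

By Lemma~\ref{L:area}, we may assume~\eqref{A}. Suppose that $u\not\equiv1$. Then $u$ attains its minimum $m<1$ at some $x_0\in\overline\Omega$. This point is not interior to the convex set $K$, so there is a unit vector $e$ with $K\subset\{y\cdot e\le x_0\cdot e\}$.

For $a\in[m,1)$, the set $\{u\le a\}$ is compact and contains $x_0$. Let $x_a$ maximize $y\cdot e$ on this set, and put
$$t(a):=x_a\cdot e,\qquad H_a:=\{y\cdot e>t(a)\}.$$
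The function $t$ is non-decreasing, and $t\ge x_0\cdot e$. Therefore
\begin{equation}\label{half}
H_a\subset\Omega\qquad\text{and}\qquad u>a\ \text{ in }H_a.
\end{equation}
As $x_a\in\partial H_a$, continuity gives $u(x_a)=a$. Since $a\ge m$ and $J$ has unit mass, inequality~\eqref{P} at $x_a$ yields
\begin{equation}\label{touch}
a-m-f(a)\ge\int_\Omega J(x_a-y)\big(u(y)-m\big)\,\D y.
\end{equation}

First take $a=m$. The integral is positive, because $u>m$ in $H_m$ and $J(x_m-\cdot)$ has mass $1/2$ there. Hence $f(m)<0$, and so $m\ne0$.

Next,~\eqref{half} gives $u-m\ge\int_m^1\one_{H_b}\,\D b$ in $\Omega$. Inserting this in~\eqref{touch} and using~\eqref{mass}, we find
\begin{equation}\label{key}
a-m-f(a)\ge\int_m^1P\big(t(a)-t(b)\big)\,\D b.
\end{equation}
Integrate over $a\in(m,1)$. By Lemma~\ref{L:id}, what remains is $\int_m^1f\le0$, which contradicts~\eqref{A}.\qed

\subsection{Measurable super-solutions: proof of Theorem~\ref{T2}}\label{S:T2}

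We pass to a lower semicontinuous envelope, as is customary for viscosity solutions. The following lemma holds for any compact set $K$.

\begin{lemma}\label{L:lsc}
If $u:\Omega\to[0,1]$ is measurable and satisfies~\eqref{P} almost everywhere, then there is a lower semicontinuous $v:\overline\Omega\to[0,1]$ which satisfies~\eqref{P} everywhere and is such that $v\le u$ a.e.
\end{lemma}

\begin{proof}
Let $G\subset\Omega$ be a set of full measure on which both lines of~\eqref{P} hold, and set
$$v(x):=\lim_{r\to0}\ \inf_{G\cap B_r(x)}u\qquad\text{for }x\in\overline\Omega.$$
Then $v$ is lower semicontinuous, tends to $1$ at infinity, and $v\le u$ in $G$. Given $x\in\overline\Omega$, choose $x_n\in G$ with $x_n\to x$ and $u(x_n)\to v(x)$. Translations are continuous in $L^1$, so the inequality at $x_n$ passes to the limit:
$$\int_\Omega J(x-y)\big(u(y)-v(x)\big)\,\D y+f(v(x))\le0.$$
Since $v\le u$ a.e., it follows that $Lv(x)+f(v(x))\le0$.
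\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Lemma~\ref{L:lsc}, we may assume that $u$ is lower semicontinuous and satisfies~\eqref{P} everywhere. The sets $\{u\le a\}$, $a<1$, are still compact. The only change in Section~\ref{S:T1} is that we now have $m\le u(x_a)\le a$ in place of $u(x_a)=a$. So we obtain~\eqref{touch} with $g(u(x_a))-m$ on the left-hand side. As $g$ is non-decreasing, this is at most $g(a)-m=a-m-f(a)$. Thus~\eqref{touch} holds, and the rest of the proof is unchanged.
\end{proof}

\subsection{Solutions with no prescribed limit: proof of Theorem~\ref{T3}}\label{S:T3}

We first repeat the computation in the whole space, with large balls in place of half-spaces. This replaces the construction of sub-solutions in \cite[Section~6]{BCHV}.

\begin{lemma}\label{L:ball}
Assume~\eqref{H} and~\eqref{B}. There exist $\beta\in(\theta,1)$ and $R>0$ with the following property: if $w\in C(\R^N,[0,1])$ satisfies $J*w=g(w)$ in $\R^N$ and $w\ge\beta$ in $B_R$, then $w\equiv1$.
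\end{lemma}

\begin{proof}
Choose $\beta\in(\theta,1)$ and then $R$ so that, with $\omega$ as in~\eqref{omega},
$$\eta:=\omega(R^{-1/2})+\int_{|z|>R^{1/4}}J\ <\ \int_0^\beta f.$$
Suppose that $m:=\inf w<1$. From $g(w)=J*w\ge m$ we get $g(m)\ge m$, that is, $f(m)\le0$. Hence $m\le\theta$ and $\int_m^\beta f\ge\int_0^\beta f>\eta$.

For $a\in(m,\beta)$, let $x_a$ be a point of $\{w\le a\}$ nearest to the origin, and put $r(a):=|x_a|\ge R$. The function $r$ is non-increasing, $w>a$ in $B_{r(a)}$, and $w(x_a)=a$. Therefore
$$a-m-f(a)=J*(w-m)(x_a)\ge\int_m^\beta\Big(\int_{\{|x_a-z|<r(b)\}}J(z)\,\D z\Big)\D b.$$
Let $e:=-x_a/r(a)$. For $|z|\le R^{1/4}$,
$$|x_a-z|\le\frac{r(a)^2+|x_a-z|^2}{2r(a)}=r(a)+z\cdot e+\frac{|z|^2}{2r(a)}\le r(a)+z\cdot e+R^{-1/2}.$$
So the inner integral is at least $P(r(b)-r(a))-\eta$. Integrating over $a\in(m,\beta)$ and applying Lemma~\ref{L:id} with $t=-r$, we get $\int_m^\beta f\le\eta$, a contradiction.
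\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $G\subset\Omega$ be a set of full measure on which the equation holds. By Theorem~\ref{T2}, it suffices to show that $u\to1$ at infinity in $G$. Extend $u$ by $0$ in $K$. The equation becomes
$$g(u)=J*u+(J*\one_K)\,u\quad\text{in }G.$$
As in~\cite{BFRW,BCHV}, we invert $g$, which is a homeomorphism of $[0,1]$. The function $h:=g^{-1}(J*u)$ is uniformly continuous in $\R^N$. Since $J*\one_K$ vanishes at infinity, $u-h\to0$ at infinity in $G$.

If $|x_n|\to+\infty$, a subsequence of $h(x_n+\cdot)$ converges locally uniformly to some $w$, which we call a \emph{profile}. Along this subsequence $u(x_n+\cdot)\to w$ a.e., so $J*w=g(w)$ by dominated convergence. We have to show that every profile equals $1$.

\smallskip
\noindent\emph{Step 1: the constant $1$ is a profile.}
Consider the sequences $(x_n)\subset G$ with $u(x_n)\to1$; they exist by assumption. Suppose that all of them are bounded. Then their cluster points form a non-empty compact set $Z\subset\overline\Omega$. Choose $q\in Z$ and a unit vector $e$ with $K\subset\{y\cdot e\le q\cdot e\}$, and let $p$ maximize $y\cdot e$ on $Z$. The half-space $\{y\cdot e>p\cdot e\}$ lies in $\Omega$, and $u<1$ a.e.\ there. Hence $\int_\Omega J(p-y)(1-u(y))\,\D y>0$. But passing to the limit in the equation along a sequence $x_n\to p$ with $u(x_n)\to1$ shows that this integral equals $f(1)=0$.

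So one of these sequences is unbounded, and some profile satisfies $w(0)=1$. Whenever $w(x)=1$, we have $J*w(x)=1$, and thus $w=1$ on $x+\operatorname{supp}J$. The support of $J$ contains a sphere of positive radius centered at the origin. Since $N\ge2$, every vector is a finite sum of points of this sphere. Hence $w\equiv1$.

\smallskip
\noindent\emph{Step 2: there is no other profile.}
Take $\beta$ and $R$ from Lemma~\ref{L:ball}, and consider the continuous function $\mu(x):=\min_{\overline{B_R(x)}}h$. If $\mu(x_n)=\beta$ along a sequence $|x_n|\to+\infty$, then some profile has minimum $\beta$ on $\overline{B_R}$, which the lemma forbids. So $\mu\ne\beta$ outside some ball. The exterior of a ball is connected, and $\limsup_{|x|\to+\infty}\mu(x)=1$ by Step~1. Therefore $\mu>\beta$ outside that ball. Every profile is then at least $\beta$ everywhere, and equals $1$ by Lemma~\ref{L:ball}.
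\end{proof}

\section{The case of nearly convex obstacles}\label{S:T4}

\begin{proof}[Proof of Theorem~\ref{T4}]
By Lemma~\ref{L:lsc}, we may assume that $u$ is lower semicontinuous and satisfies~\eqref{P} everywhere. Suppose that its minimum $m=u(x_0)$ is less than $1$. Then $f(m)\le-Lu(x_0)\le0$, so that $m\le\theta$ and $\int_m^1f\ge\int_0^1f$.

Since $x_0$ is not interior to $C$, there is a unit vector $e$ with $C\subset\{y\cdot e\le x_0\cdot e\}$. Hence $K\subset\{y\cdot e\le x_0\cdot e+\delta\}$. Define $x_a$ and $t(a)$ as in Section~\ref{S:T1}. Inequality~\eqref{touch} holds as in the proof of Theorem~\ref{T2}, and~\eqref{half} holds for the shifted half-spaces $\{y\cdot e>t(a)+\delta\}$. In place of~\eqref{key}, we obtain
$$a-m-f(a)\ge\int_m^1P\big(t(a)-t(b)-\delta\big)\,\D b\ge\int_m^1P\big(t(a)-t(b)\big)\,\D b-\omega(\delta).$$
Integrating and using Lemma~\ref{L:id}, we get $\int_0^1f\le\int_m^1f\le\omega(\delta)$, contrary to~\eqref{omega}.
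\end{proof}

\end{document}
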